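\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}

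\begin{document}

\title{\textbf{The twisted $r$-spin potential\\ and the binomial $r$th root in K-theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The twisted $r$-spin Gromov--Witten potential of a manifold~$X$ records
intersection numbers that involve the Chern character of $R\pi_*\Lcal$, where
$\Lcal$ is the universal spinor bundle. Chiodo and Zvonkine proved that it is
obtained from the untwisted potential by a quantized operator built out of
Bernoulli polynomials.

We give a short proof of their theorem. The line bundle $\Lcal^{\otimes r}$
has a second $r$th root in rational K-theory, given by the binomial series.
The two roots differ only at the nodes, and their difference solves a
three-term recurrence. We need no resolution of the universal curve, no
Riemann--Roch theorem for stacks, and no embedding of the moduli space into a
smooth stack.
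\end{abstract}

\section{Introduction}

In~\cite{CZ} A.~Chiodo and D.~Zvonkine expressed the twisted $r$-spin
potential of a target manifold through the untwisted one. Their model was the
treatment of Hodge integrals by C.~Faber and R.~Pandharipande~\cite{FP} and
A.~Givental~\cite{Givental}, which starts from D.~Mumford's
formula~\cite{Mumford}. The hard part is the spin analogue of that formula,
due to Chiodo~\cite{Chiodo}, and more precisely the contribution of the nodes.

Two ways of finding this contribution are known. The first, used in
\cite{Chiodo} and~\cite{CZ}, replaces each node by a chain of $r-1$ projective
lines and adds up intersection numbers along the chain. To apply it to spin
maps, \cite{CZ} embeds their moduli space into a smooth stack over which the
curves have maximal variation. The second way uses B.~To\"en's Riemann--Roch
theorem for stacks~\cite{Toen}. It produces classes on the inertia stack with
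cyclotomic coefficients, which are then converted into Bernoulli polynomials
(see \cite{Chiodo}, \cite{Tseng}, \cite{CH}).

Here we obtain the contribution of the nodes from the factorization of
$\Lcal^r-M^r$. Let $M$ be the $r$th root of $\Lcal^{r}$ defined by the
binomial series. It lives on the coarse curve, so Mumford's computation
applies to it. The identity
$$
(\Lcal-M)(\Lcal^{r-1}+\Lcal^{r-2}M+\dots+M^{r-1})=0
$$
shows that $\Lcal-M$ is supported at the nodes. Restricting it to the nodes
gives a linear recurrence on $\ZZ/r\ZZ$, and the generating series of
Bernoulli polynomials solves this recurrence. The total space of the curve is
allowed to be singular throughout. For this reason no smooth ambient stack is
needed: a node that is not smoothed in a family can simply be cut open.

\subsection{Spin maps and Givental's formalism}

\subsubsection{Moduli spaces}
We work over $\CC$ and fix $r\ge2$. Chow groups and Grothendieck groups have
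rational coefficients. As in~\cite{CZ}, where the moduli spaces are proper
algebraic stacks, the target K\"ahler manifold $X$ is compact and algebraic,
hence projective, and has only even cohomology.

Let $X_{g,n,D}$ be the space of stable maps to $X$ of genus $g$ and degree $D$
with markings $\sigma_1,\dots,\sigma_n$. Put
$\omega_{\log}=\omega(\sum\sigma_i)$. The space $X^{r,\pmb m}_{g,n,D}$ of
$r$-stable spin maps with {\em indices} $\pmb m=(m_1,\dots,m_n)$ classifies
stable maps together with an $r$th root $\Lcal$ of
$$
\Kcal=\omega_{\log}\bigl(-\textstyle\sum m_i\sigma_i\bigr).
$$
It carries a virtual $r$-spin class $[X^{r,\pmb m}_{g,n,D}]^v$. The
definitions are recalled in Sections~\ref{Sec:curves} and~\ref{Sec:maps}.

\subsubsection{Characteristic classes}
If $\pi$ denotes the universal curve, we write
$$
\psi_i=c_1(\sigma_i^*\omega),\qquad
\kappa_d=\pi_*\bigl(c_1(\omega_{\log})^{d+1}\bigr),\qquad
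\ch_d=\ch_d(R\pi_*\Lcal).
$$
The Bernoulli polynomials $B_d(x)$ will enter through the series
\begin{equation}\label{Eq:b}
b_m(z)=\frac{e^{mz/r}}{e^z-1}-\frac1z=\sum_{d\ge0}\beta_{d,m}\,z^d,
\qquad \beta_{d,m}=\frac{B_{d+1}(m/r)}{(d+1)!}.
\end{equation}
They satisfy $b_{r-m}(z)=-b_m(-z)$.

\subsubsection{Quantization}\label{Sssec:quant}
Give $\QQ^{r-1}$ the basis $e_1,\dots,e_{r-1}$ and the pairing
$(e_m,e_{m'})=\delta_{m+m',r}$. Tensoring with the Poincar\'e pairing, we get
a pairing on $H=H^*(X,\QQ)\otimes\QQ^{r-1}$. Choose a basis of $H$ of the form
$\varphi_\alpha=h_\alpha\otimes e_{m(\alpha)}$ with $\varphi_1=1\otimes e_1$,
and let $g^{\alpha\alpha'}$ be the inverse of the matrix of the pairing.

The space $\HH=H((z^{-1}))$ has the symplectic form
$\Omega(f_1,f_2)=\Res_{z=0}(f_1(-z),f_2(z))$ and the Darboux coordinates
defined by
$$
f=\sum_{a\ge0,\,\alpha} q_a^\alpha\,z^a\varphi_\alpha+
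\sum_{a\ge0,\,\alpha,\alpha'} p_{a,\alpha}\,g^{\alpha\alpha'}(-z)^{-a-1}\varphi_{\alpha'}.
$$
An infinitesimal symplectic transformation $A$ has the Hamiltonian
$\frac12\Omega(Af,f)$. Its {\em Weyl quantization} is obtained from this
Hamiltonian by the substitution $q_a^\alpha\mapsto q_a^\alpha/\sqrt\hbar$,
$p_{a,\alpha}\mapsto\sqrt\hbar\,\partial/\partial q_a^\alpha$, with the
derivatives placed on the right. It acts on series in variables $t_a^\alpha$
through the dilaton shift: $q_1^1=t_1^1-1$, and $q_a^\alpha=t_a^\alpha$
otherwise.

\subsection{The main result}

\begin{defn}\label{Def:F}
The {\em twisted $r$-spin potential} of $X$ is
$$
F_r=\sum_{g,n\ge0}\sum_D\Bigl(\frac\hbar r\Bigr)^{g-1}\frac{Q^D}{n!}
\sum_{\substack{a_1,\dots,a_n\\ \alpha_1,\dots,\alpha_n}}\;
\int\limits_{[X^{r,\pmb m}_{g,n,D}]^v}\!\!
\exp\Bigl(\sum_{d\ge1}s_d\ch_d\Bigr)
\prod_{i=1}^n t_{a_i}^{\alpha_i}\,\psi_i^{a_i}\ev_i^*(h_{\alpha_i}),
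$$
where $m_i=m(\alpha_i)$. We set $Z_r=\exp F_r$.
\end{defn}

\begin{thm}[Chiodo--Zvonkine]\label{Thm:main}
For $d\ge1$, let $L_d$ be the Weyl quantization of
$$
A_d=\frac{z^d}{(d+1)!}\;{\rm Id}\otimes
\diag\Bigl[B_{d+1}\Bigl(\frac1r\Bigr),\dots,B_{d+1}\Bigl(\frac{r-1}r\Bigr)\Bigr].
$$
Then $\partial Z_r/\partial s_d=L_dZ_r$.
\end{thm}

Since $L_d$ does not depend on $\pmb s$, Taylor's formula then gives
$Z_r=\exp(\sum s_dL_d)\,Z_r|_{\pmb s=0}$.

\begin{rem}
In the arXiv text of~\cite{CZ} the sum defining $F_r$ starts at $n=1$.
Dropping the terms with $n=0$ divides $Z_r$ by a factor independent of
$\pmb t$, which shifts $L_d$ by a scalar. We keep these terms, so that the
equation holds with no such constant.
\end{rem}

\begin{rem}
Several ingredients of the proof are borrowed. Lemma~\ref{Lem:M} is Mumford's
computation. Section~\ref{Sec:maps} and Section~\ref{Sec:quant} are condensed
versions of arguments in \cite{FP} and~\cite{CZ}. Recovering a class supported
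on a closed substack from its restriction is the mechanism of the localization
theorem in K-theory \cite{AS}, \cite{Thomason}, which also lies behind
Riemann--Roch theorems for stacks~\cite{Edidin}; we use the mechanism, but
none of these theorems. The compatibility of Chiodo's formula with cutting
nodes is familiar from its interpretation as a cohomological field
theory~\cite{LPSZ}. What we have not seen elsewhere is the comparison with the
binomial root by means of a recurrence (Lemma~\ref{Lem:diff}) and the use of
cutting in place of a smooth embedding (\S\ref{Ssec:persistent}).
\end{rem}

\subsection{Plan of the paper}
Section~\ref{Sec:curves} describes spin curves near a node.
Section~\ref{Sec:maps} collects what we need about virtual classes.
Section~\ref{Sec:GRR}, the heart of the paper, computes $\ch(R\pi_*\Lcal)$.
Section~\ref{Sec:quant} turns the answer into the operator $L_d$.

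\section{Spin curves: an overview}\label{Sec:curves}

\subsection{Curves with nodes}
A family of {\em $r$-prestable curves} $\pi\colon\Ccal\to S$ is a twisted
curve in the sense of~\cite{AV} of the following kind. Its coarse space is a
family of marked prestable curves $\bar\pi\colon C\to S$. The map
$\rho\colon\Ccal\to C$ is an isomorphism away from the nodes, and \'etale
locally at a node it is
\begin{equation}\label{Eq:local}
[\{\xi\eta=f\}/\ZZ_r]\longrightarrow\{xy=f^r\},\qquad x=\xi^r,\quad y=\eta^r.
\end{equation}
Here $f$ is a function on $S$, and an $r$th root of unity $\zeta\in\ZZ_r$
sends $(\xi,\eta)$ to $(\zeta\xi,\zeta^{-1}\eta)$. The functor $\rho_*$ takes
invariants, so it is exact and $\rho_*\Ocal=\Ocal$.

A {\em spin curve} with indices $m_i\in\ZZ$ is such a curve with a line bundle
$\Lcal$ and an isomorphism $\Lcal^{\otimes r}\cong\rho^*\Kcal$. Spin curves
form a smooth algebraic stack, on which the functions $f$ of the nodes are
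part of a system of local coordinates. The forgetful map $\epsilon$ to the
stack of prestable curves is proper, flat, quasi-finite and of
Deligne--Mumford type \cite{Olsson}, \cite{ChStab}.

\subsection{Boundary}\label{Ssec:boundary}
Let $\Ncal\subset\Ccal$ be the locus $\xi=\eta=0$, and let $\Nt\to\Ncal$ be
the \'etale double cover given by the choice of a branch, say the $\xi$-axis.
Then $\Nt$ is a $\ZZ_r$-gerbe over the space $\Dcal$ of nodes with a chosen
branch:
$$
\Nt\xrightarrow{\ \bar\rho\ }\Dcal\xrightarrow{\ j\ }S.
$$
The map $j$ is finite and is, \'etale locally, the inclusion of $\{f=0\}$.

Let $u$ and $v$ be the line bundles on $\Nt$ cotangent to the chosen branch
and to the other one. The bundles $u^r$, $v^r$ and $uv$ descend to $\Dcal$.
We write $\psi$ and $\psi'$ for the first Chern classes of the first two, so
that $c_1(uv)=(\psi+\psi')/r$.

For the universal family, $j$ is locally the inclusion of a smooth divisor.
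Its conormal bundle is $uv$, because $f=\xi\eta$. Hence for every family there
is a refined Gysin map $j^!\colon A_*(S)\to A_{*-1}(\Dcal)$, which commutes
with proper push-forward \cite{Vistoli}, \cite{Kresch}.

The {\em index} of the chosen branch is the number $q\in\{0,\dots,r-1\}$ such
that $\ZZ_r$ acts trivially on $\Lcal\otimes u^q$. It is locally constant
on~$\Dcal$.

\begin{lem}\label{Lem:cut}
Cutting the curve over $\Dcal$ at the chosen node gives a spin curve, possibly
disconnected, with two new markings of indices $q$ and $r-q$ and with the same
class $R\pi_*\Lcal$ in K-theory. The resulting morphism $\mu$ of moduli stacks
is proper and \'etale of degree~$1$.
\end{lem}

\begin{proof}
Let $\nu$ be the normalization at the node and consider the exact sequence
$$
0\to\Lcal\to\nu_*\nu^*\Lcal\to\Lcal|_{\rm node}\to0 .
$$
Remove the stabilizers at the two new points and replace $\nu^*\Lcal$ by its
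invariant sections. On the chosen branch these are generated by $\xi^q$ times
a generator of $\Lcal$, so the new marking has index~$q$. If $q\ne0$, the
other marking has index $r-q$ and $\Lcal|_{\rm node}$ has no invariant
sections. If $q=0$, both indices are $0$, and $\Lcal|_{\rm node}$ contributes
the fibre of the new bundle at the second marking. Twisting down by that
marking subtracts this fibre and raises the index to~$r$. In both cases the
direct image is unchanged.

To undo the operation, one rebuilds the node and identifies the fibres of the
spinor bundle on the two branches compatibly with their $r$th powers. Locally
on the base the node can be rebuilt in one way, with a group $\ZZ_r$ of
automorphisms (\cite{Olsson}, \cite[\S7.1]{ACV}), and there are $r$
identifications. So $\mu$ is \'etale locally trivial, and its fibre is the
quotient of a set of $r$ elements by a group of order~$r$.
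\end{proof}

\section{Spaces of spin maps and virtual classes}\label{Sec:maps}

\subsection{The virtual $r$-spin class}
Let $1\le m_i\le r-1$. The stack $\Xcal=X^{r,\pmb m}_{g,n,D}$ is the base
change of $X_{g,n,D}$ by~$\epsilon$. It is a proper Deligne--Mumford stack,
and
$$
[\Xcal]^v=c_W\cap\epsilon^*[X_{g,n,D}]^v,
$$
where $c_W$ is Witten's class \cite{PV}, \cite{JKVmaps}. (The index $m_i=r$
is left out because $c_W$ vanishes in that case~\cite{Pol}.)

Let $\Ycal$ be the disjoint union of all the spaces
$$
X^{r,(\pmb m,q,r-q)}_{g-1,n+2,D}\qquad\text{and}\qquad
X^{r,(\pmb m_I,q)}_{g_1,|I|+1,D_1}\times X^{r,(\pmb m_J,r-q)}_{g_2,|J|+1,D_2}
$$
with $0\le q<r$, $g_1+g_2=g$, $D_1+D_2=D$ and $I\sqcup J=\{1,\dots,n\}$. The
two extra markings give a map $\Ycal\to X\times X$. By base change, $\mu$ maps
the space $\Dcal$ of $\Xcal$ to the preimage in $\Ycal$ of the
diagonal~$\Delta$. Let $Y$ be the analogue of $\Ycal$ without spin structures,
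and let $\gl$ be the gluing map between stacks of prestable curves. Finally,
put $\Xcal^+=X^{r,(\pmb m,1)}_{g,n+1,D}$.

We use the following published facts of the untwisted theory.
\begin{enumerate}
\item[(i)] We have $\gl^![X_{g,n,D}]^v=\Delta^![Y]^v$. The space $X_{g,n+1,D}$
is the universal curve over $X_{g,n,D}$, and its virtual class is the flat
pull-back of $[X_{g,n,D}]^v$ (\cite{BM}, \cite{Behrend}).
\item[(ii)] The average of $j^*c_W$ over the fibres of $\mu$ is Witten's class
of $\Ycal$ if $q\ne0$, and is zero if $q=0$. In other words, for a cycle
$\Gamma$ the class $\mu_*(j^*c_W\cap\mu^*\Gamma)$ equals
$(\deg\mu)\,c_W\cap\Gamma$ in the first case and $0$ in the second.
\item[(iii)] There is a morphism $\phi\colon\Xcal^+\to\Xcal$ forgetting the
last marking. It applies the usual contraction $c$ to the coarse curve and
replaces $\rho_*\Lcal$ by $c_*\rho_*\Lcal$. It satisfies $\phi^*c_W=c_W$.
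\end{enumerate}
The statements about $c_W$ are the cutting and forgetting axioms
of~\cite{JKV}, proved in \cite{PV} and \cite{Pol}. See \cite{JKVmaps} for spin
maps and \cite{AJ} for the translation to twisted curves. The forgetful maps
exist whenever the triple $(g,n,D)$ is stable.

\subsection{Two consequences}

\begin{pro}\label{Pro:virt}
{\rm(a)} The class $\mu_*j^![\Xcal]^v$ equals $\Delta^![\Ycal]^v$ on the
components with $q\ne0$ and vanishes on those with $q=0$.

{\rm(b)} We have $\phi^*\ch_k=\ch_k$ for all $k$, and
$\phi_*(\psi_{n+1}^{d+1}\cap[\Xcal^+]^v)=\kappa_d\cap[\Xcal]^v$.
\end{pro}

\begin{proof}
(a) On the smooth stacks of curves we have
$\epsilon\circ j=\gl\circ\,\epsilon\circ\mu$. Gysin maps are functorial
(\cite{Kresch}, \cite{Manolache}), so (i) gives
$j^!\epsilon^*[X_{g,n,D}]^v=\mu^*\Delta^!\epsilon^*[Y]^v$. Now cap with $c_W$,
push forward by $\mu$, and use (ii) with $\deg\mu=1$.

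(b) On a contracted line, let $a,b\le r-1$ be the indices of the two special
points other than $\sigma_{n+1}$. Modulo torsion, $\rho_*\Lcal$ restricts to
this line with degree $-(a+b)/r>-2$. Hence $R^1c_*\rho_*\Lcal=0$, and
$R\pi_*\Lcal$ is pulled back by~$\phi$.

Next, $\phi$ factors through the coarse universal curve
$C=\Xcal\times_{X_{g,n,D}}X_{g,n+1,D}$, and $\psi_{n+1}$ is the pull-back of
$c_1(\omega_{\log})$ from~$C$. Both $\Xcal^+$ and $C$ are flat over
$X_{g,n,D}$. The map $\Xcal^+\to C$ is an isomorphism away from the nodes and
the markings, that is, on a dense subset of each fibre. By (i) and (iii) it
therefore sends $[\Xcal^+]^v$ to $\bar\pi^*[\Xcal]^v$, and the second formula
follows.
\end{proof}

\section{Applying the Riemann--Roch formula to the binomial root}\label{Sec:GRR}

\subsection{The formula and its recurrence}
For $0\le q\le r$, define a power series in two variables by
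\begin{equation}\label{Eq:Phi}
\Phi_q=\frac{b_q(\psi)+b_{r-q}(\psi')}{\psi+\psi'}
=\sum_{d\ge1}\beta_{d,q}\sum_{a+a'=d-1}\psi^a(-\psi')^{a'}.
\end{equation}
In this section we prove Chiodo's formula in the following form.

\begin{pro}\label{Pro:ch}
For every $\Gamma\in A_*(\Xcal)$ we have
\begin{equation}\label{Eq:ch}
\ch(R\pi_*\Lcal)\cap\Gamma=
\Bigl(\sum_{d\ge0}\beta_{d,1}\kappa_d-\sum_{i=1}^n b_{m_i}(\psi_i)\Bigr)\cap\Gamma
+\frac r2\,j_*\bigl(\Phi_q\cap j^!\Gamma\bigr).
\end{equation}
\end{pro}

Only one property of the series $\Phi_q$ has to be computed. Put
$U=e^{\psi/r}$ and $V=e^{\psi'/r}$. For a sequence $(a_k)_{k\in\ZZ}$ set
$$
(\nabla a)_k=(1+UV)\,a_k-U\,a_{k-1}-V\,a_{k+1}.
$$
Let $\delta_k$ be $1$ if $r$ divides $k$ and $0$ otherwise.

\begin{lem}\label{Lem:rec}
We have $\Phi_r=\Phi_0$. If $\Phi_k$ is extended to $k\in\ZZ$ with period~$r$,
then
$$
(\nabla\Phi)_k=\delta_k\,\frac{UV-1}{\psi+\psi'}-\frac{(1-U)(1-V)}{\psi\psi'}.
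$$
\end{lem}

\begin{proof}
For $k\in\ZZ$ let $a_k=\frac{U^k}{U^r-1}+\frac{V^{r-k}}{V^r-1}$, so that
$\Phi_k=\frac{a_k}{\psi+\psi'}-\frac1{\psi\psi'}$ for $0\le k\le r$. The
operator $\nabla$ multiplies constant sequences by $(1-U)(1-V)$. It kills
$U^k$ and $V^{-k}$, hence also~$a$. Moreover $a_{k+r}-a_k=U^k-V^{-k}$. Thus
the periodic extension $\bar a$ of $a_0,\dots,a_{r-1}$ agrees with $a$ for
$0\le k\le r$, while $\bar a_{-1}=a_{-1}+U^{-1}-V$. It follows that
$(\nabla\bar a)_k=0$ for $0<k<r$ and $(\nabla\bar a)_0=UV-1$.
\end{proof}

The lemma also holds for $r=1$, and $\Phi_0$ does not depend on~$r$. This case
reads
\begin{equation}\label{Eq:r1}
1+\psi\psi'\,\Phi_0=\frac{\psi}{e^{\psi}-1}\cdot\frac{\psi'}{e^{\psi'}-1}\cdot
\frac{e^{\psi+\psi'}-1}{\psi+\psi'}.
\end{equation}

\subsection{The binomial root}\label{Ssec:M}
We write $K^0$ and $K_0$ for the Grothendieck groups of vector bundles and of
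coherent sheaves. Three general facts will be used.
\begin{enumerate}
\item[(N)] On a quasi-projective scheme, a class of rank $0$ in $K^0$ is
nilpotent \cite[V,~\S3]{FL}. So a class of nonzero rank is invertible, and a
line bundle with trivial square has class~$1$.
\item[(E)] If $T'$ is a closed substack of a noetherian Deligne--Mumford stack
$T$, the sequence $K_0(T')\to K_0(T)\to K_0(T\setminus T')$ is exact. As for
schemes, this comes from extending coherent sheaves \cite[\S15]{LMB}.
\item[(R)] For projective schemes $T$ there are maps
$\tau\colon K_0(T)\to A_*(T)$ that commute with push-forward and satisfy
$\tau(G\cdot F)=\ch(G)\cap\tau(F)$ for $G\in K^0(T)$. If $T$ is a local
complete intersection, then $\tau(\Ocal_T)=\td(T)\cap[T]$, where $\td(T)$ is
the Todd class of the virtual tangent bundle
\cite[Thm.~18.2, Cor.~18.3.1]{Fulton}.
\end{enumerate}

{\em In \S\ref{Ssec:M} and \S\ref{Ssec:diff} we consider a family of spin
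curves with arbitrary indices over a smooth projective variety $S$. We assume
that $C$ is projective and that the generic fibre is smooth.}

In this situation the function $f$ in \eqref{Eq:local} is never a zero
divisor. Therefore $j^![S]=[\Dcal]$, and both $\iota\colon\Ncal\to\Ccal$ and
$\bar\iota\colon N=\{x=y=0\}\to C$ are regular embeddings of codimension~$2$.
The conormal bundle of $\Ncal$ pulls back to $u\oplus v$ on~$\Nt$. That of $N$
pulls back to $u^r\oplus v^r$ on $\Dcal$, and we denote its Chern roots by
$\psi,\psi'$ as well. Since $N$ is locally $\{f^r=0\}$ and a node has two
branches, $[N]$ is the push-forward of $\frac r2[\Dcal]$.

By (N), the sum
$$
M=\sum_{k\ge0}\binom{1/r}{k}(\Kcal-1)^k\in K^0(C)
$$
is finite. It satisfies $M^r=\Kcal$ and $\ch(M)=e^{c_1(\Kcal)/r}$. The residue
trivializes $\Kcal|_N=\omega|_N$ up to sign, so $\omega$, $\Kcal$ and $M$ all
restrict to $1$ in $K^0(N)$.

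\begin{lem}\label{Lem:M}
We have
$$
\ch(R\bar\pi_*M)=\sum_{d\ge0}\beta_{d,1}\kappa_d-\sum_i b_{m_i}(\psi_i)
+\frac r2\,j_*(\Phi_0\cap[\Dcal]).
$$
\end{lem}

\begin{proof}
The equation $xy=f^r$ shows that $\Omega_{C/S}=I_N\,\omega$, whose class is
$\omega-\Ocal_N$. By (R),
$$
\ch(R\bar\pi_*M)=\bar\pi_*\bigl(\ch(M)\td(\omega^\vee)\,\theta\cap[C]\bigr),
\qquad\text{where }\theta=\td(-\Ocal_N^\vee).
$$
Put $w=c_1(\omega_{\log})$. Then $c_1(\Kcal)=w-\sum m_i\sigma_i$ and
$c_1(\omega)=w-\sum\sigma_i$. The product of any two distinct classes among
$w,\sigma_1,\dots,\sigma_n$ vanishes, so we may expand in each of them
separately. By~\eqref{Eq:b},
$$
\ch(M)\td(\omega^\vee)=1+w\,b_1(w)-\sum_i\sigma_i\,b_{m_i}(-\sigma_i).
$$
Since $-\sigma_i$ restricts to $\psi_i$ on the $i$th section, this class
pushes forward to the first two terms of the lemma. It restricts to $1$
on~$N$, so it remains to show that
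$(\theta-1)\cap[C]=\bar\iota_*(\Phi_0\cap[N])$.

Say that a class $c$ on $C$ has {\em symbol} $\psi\psi'P$, where $P$ is a
symmetric power series, if $c\cap[C]=\bar\iota_*(P\cap[N])$ and
$\bar\iota^*c=\psi\psi'P$. By the projection formula, a product of such
classes has the product of their symbols as a symbol. By (R) and the Koszul
resolution, $\ch(\Ocal_N)$ has symbol $(1-e^\psi)(1-e^{\psi'})$, degree by
degree. Now $\theta-1$ is a universal series without constant term in the
classes $\ch_k(\Ocal_N)$. Its symbol is therefore found by treating $\Ocal_N$
as a virtual bundle with Chern character
$1-e^\psi-e^{\psi'}+e^{\psi+\psi'}$. This gives the right-hand side
of~\eqref{Eq:r1} minus~$1$, which is $\psi\psi'\Phi_0$.
\end{proof}

\subsection{The difference of the two roots}\label{Ssec:diff}

\begin{lem}\label{Lem:diff}
We have
$$
\ch(R\pi_*\Lcal)-\ch(R\bar\pi_*M)=\frac r2\,j_*\bigl((\Phi_q-\Phi_0)\cap[\Dcal]\bigr).
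$$
\end{lem}

\begin{proof}
Step 1: the difference is supported at the nodes. Pull $M$ back to $\Ccal$ and
put $E=\frac1r\sum_{k=0}^{r-1}\Lcal^kM^{r-1-k}$. Since $\Lcal^r=M^r$, we have
$$
(\Lcal-M)\,E=0.
$$
The complement of $\Ncal$ is a quasi-projective scheme, on which $E$ is
invertible by~(N). So $\Lcal=M$ there, and (E) provides $\gamma\in K_0(\Ncal)$
with $\Lcal-M=\iota_*\gamma$ in $K_0(\Ccal)$. The class $(1-E)\gamma$ has the
same push-forward. On $\Ncal$ we have $M=1$ and $\Lcal^r=1$, so $E$ restricts
to the idempotent $\frac1r\sum\Lcal^k$. Replacing $\gamma$ by $(1-E)\gamma$,
we may thus assume that $E\gamma=0$.

Now take the derived restriction of $\Lcal-M=\iota_*\gamma$ to $\Ncal$, using
the Koszul resolution, and pull back to~$\Nt$. The pull-back $\tilde\gamma$ of
$\gamma$ satisfies
\begin{equation}\label{Eq:gamma}
(1-u)(1-v)\,\tilde\gamma=\Lcal-1,\qquad
(1+\Lcal+\dots+\Lcal^{r-1})\,\tilde\gamma=0.
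\end{equation}
The double cover $\Nt\to\Ncal$ is pulled back from $N$, so the direct image of
its structure sheaf has class $2$ by~(N). Since $\rho_*\rho^*M=M$, we obtain
\begin{equation}\label{Eq:push}
R\pi_*\Lcal-R\bar\pi_*M=\tfrac12\,j_*\bar\rho_*\tilde\gamma .
\end{equation}

Step 2: the recurrence. We work over a connected component of $\Dcal$, so that
$q$ is constant. For $F\in K_0(\Nt)$ and $k\in\ZZ$ put
$$
\tau_k(F)=U^k\cap\tau\bigl(\bar\rho_*(u^{-k}F)\bigr)\in A_*(\Dcal).
$$
The line bundles $u^r$, $uv$ and $\Lcal u^q$ descend to $\Dcal$. Their Chern
characters are $U^r$, $UV$ and $U^q$; for the last one, note that $\Lcal^r$ is
trivial on~$\Nt$. By the projection formula, $\tau_{k+r}=\tau_k$ and
$$
\tau_k(uF)=U\tau_{k-1}(F),\qquad
\tau_k(vF)=V\tau_{k+1}(F),\qquad
\tau_k(\Lcal F)=\tau_{k+q}(F).
$$
Also $\tau_k(1)=\delta_k\,\tau(\Ocal_\Dcal)$, because $u^{-k}$ has no
invariant sections unless $r$ divides~$k$. Apply $\tau_k$ to both equations
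\eqref{Eq:gamma}, and sum the second one over a period. We find that the
periodic sequence $\gamma_k=\tau_k(\tilde\gamma)$ satisfies
\begin{equation}\label{Eq:system}
(\nabla\gamma)_k=(\delta_{k+q}-\delta_k)\,\tau(\Ocal_\Dcal),\qquad
\gamma_0+\dots+\gamma_{r-1}=0.
\end{equation}

Step 3: the solution. The system \eqref{Eq:system} has at most one
$r$-periodic solution. Indeed, suppose that two solutions differ, and let
$(a_k)$ be the part of their difference in the highest dimension where it is
not identically zero. Since $U-1$ and $V-1$ lower the dimension,
$2a_k=a_{k-1}+a_{k+1}$. But a periodic arithmetic progression with sum zero
vanishes.

The conormal bundle of $j$ is $uv$, so (R) gives
$$
\tau(\Ocal_\Dcal)=r\,\frac{UV-1}{\psi+\psi'}\;j^*\!\td(S)\cap[\Dcal].
$$
By Lemma~\ref{Lem:rec}, the solution of \eqref{Eq:system} is therefore
$$
\gamma_k=r\,(\Phi_{k+q}-\Phi_k)\;j^*\!\td(S)\cap[\Dcal].
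$$
For $k=0$ this is the value of $\tau(\bar\rho_*\tilde\gamma)$. To conclude,
apply $\tau$ to \eqref{Eq:push} and divide by $\td(S)$.
\end{proof}

\subsection{Persistent nodes}\label{Ssec:persistent}

\begin{proof}[Proof of Proposition~\ref{Pro:ch}]
The group $A_*(\Xcal)$ is spanned by push-forwards of fundamental classes of
smooth projective varieties~$S$. Indeed, an integral closed substack has a
finite cover by a scheme \cite[\S16]{LMB}, to which we apply Chow's lemma and
resolution of singularities. Both sides of \eqref{Eq:ch} commute with proper
push-forward, so it suffices to prove the formula for the induced family over
$S$, with $\Gamma=[S]$. Its coarse curve is projective, since it carries a
stable map to~$X$.

Call a node {\em persistent} if its function $f$ vanishes identically. Since
$S$ is smooth, such nodes form an open and closed part of $\Dcal$, finite and
\'etale over~$S$. After replacing $S$ by a finite \'etale cover, this part
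consists of copies of $S$, two for each persistent node. On each copy $j^![S]$
is the first Chern class $-(\psi+\psi')/r$ of the normal bundle. The two
copies contribute equally, because
$\Phi_{r-q}(\psi',\psi)=\Phi_q(\psi,\psi')$ and $\Phi_r=\Phi_0$. So a
persistent node contributes
$$
2\cdot\frac r2\cdot\Bigl(-\frac{\psi+\psi'}r\Bigr)\Phi_q=-b_q(\psi)-b_{r-q}(\psi')
$$
to the right-hand side of~\eqref{Eq:ch}. This is exactly what two markings of
indices $q$ and $r-q$ contribute.

Now cut the node. The left-hand side of \eqref{Eq:ch} does not change, by
Lemma~\ref{Lem:cut}. The classes $\kappa_d$ do not change, because
$\omega_{\log}$ pulls back to $\omega_{\log}$. The terms of the other nodes
and markings do not change either. After cutting all persistent nodes we are
left with a disjoint union of families with smooth generic fibres. For each of
them, \eqref{Eq:ch} is the sum of Lemmas~\ref{Lem:M} and~\ref{Lem:diff}.
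\end{proof}

\section{The differential operator and Givental's quantization}\label{Sec:quant}
\setcounter{subsection}{1}
\setcounter{equation}{0}

Fix $d\ge1$. We abbreviate $\partial/\partial t_a^\alpha$ to
$\partial_{a,\alpha}$ and $\beta_{d,m(\alpha)}$ to $\beta_\alpha$.

\begin{pro}\label{Pro:L}
The Weyl quantization of $A_d$ is
$$
L_d=\beta_{d,1}\,\partial_{d+1,1}
-\sum_{a,\alpha}\beta_\alpha\,t_a^\alpha\,\partial_{a+d,\alpha}
+\frac\hbar2\sum_{\substack{a+a'=d-1\\ \alpha,\alpha'}}
(-1)^{a'}\beta_\alpha\,g^{\alpha\alpha'}\,\partial_{a,\alpha}\partial_{a',\alpha'}.
$$
\end{pro}

\begin{proof}
We have $A_d\varphi_\alpha=\beta_\alpha z^d\varphi_\alpha$. This map is
infinitesimally symplectic, since $\beta_{d,r-m}=(-1)^{d+1}\beta_{d,m}$. Its
Hamiltonian is
$$
-\frac12\Res_{z=0}\bigl(f(-z),A_df(z)\bigr)=
-\sum_{a,\alpha}\beta_\alpha\,q_a^\alpha\,p_{a+d,\alpha}
+\frac12\sum_{\substack{a+a'=d-1\\ \alpha,\alpha'}}
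(-1)^{a'}\beta_\alpha\,g^{\alpha\alpha'}p_{a,\alpha}\,p_{a',\alpha'}.
$$
Apply the rules of \S\ref{Sssec:quant}. The first term of $L_d$ comes from the
dilaton shift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
By Proposition~\ref{Pro:L}, we must show that
\begin{multline}\label{Eq:F}
\frac{\partial F_r}{\partial s_d}=\beta_{d,1}\,\partial_{d+1,1}F_r
-\sum_{a,\alpha}\beta_\alpha\,t_a^\alpha\,\partial_{a+d,\alpha}F_r\\
+\frac\hbar2\sum_{\substack{a+a'=d-1\\ \alpha,\alpha'}}
(-1)^{a'}\beta_\alpha\,g^{\alpha\alpha'}
\bigl(\partial_{a,\alpha}\partial_{a',\alpha'}F_r
+\partial_{a,\alpha}F_r\;\partial_{a',\alpha'}F_r\bigr).
\end{multline}
Differentiating in $s_d$ inserts $\ch_d$ into every integral of
Definition~\ref{Def:F}. We substitute the degree-$d$ part of \eqref{Eq:ch}
with $\Gamma=[\Xcal]^v$, and match its three terms with those of~\eqref{Eq:F}.

Step 1: the class $\kappa_d$. We have
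$\psi_{n+1}\,\phi^*\psi_i=\psi_{n+1}\psi_i$. So, by
Proposition~\ref{Pro:virt}(b), inserting $\kappa_d$ is the same as adding a
marking that carries $\psi^{d+1}\varphi_1$. This accounts for all the terms of
$\partial_{d+1,1}F_r$ except those with $(g,n+1,D)=(0,3,0)$ or $(1,1,0)$. In
these two cases $\psi_{n+1}$ is pulled back from $\overline{\mathcal M}_{0,3}$
or $\overline{\mathcal M}_{1,1}$, so $\psi_{n+1}^{d+1}=0$. We get the first
term of~\eqref{Eq:F}.

Step 2: the classes $\psi_i^d$. Inserting $-\beta_{d,m_i}\psi_i^d$ raises
$a_i$ by~$d$. Summing over $i$ gives the second term.

Step 3: the boundary. By Lemma~\ref{Lem:cut}, the whole integrand on $\Dcal$
is pulled back by~$\mu$, and $\psi,\psi'$ become the $\psi$-classes of the new
markings. On a disconnected curve the classes $\ch_k$ add up, so
$\exp(\sum s_k\ch_k)$ is a product. By Proposition~\ref{Pro:virt}(a), the
components with $q=0$ drop out and the others give integrals over
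$\Delta^![\Ycal]^v$. The K\"unneth decomposition of $\Delta$, together with
the sum over the indices $(q,r-q)$, inserts
$\sum g^{\alpha\alpha'}\varphi_\alpha\otimes\varphi_{\alpha'}$ at the new
markings. By \eqref{Eq:Phi}, the series $\Phi_q$ contributes
$\beta_\alpha\sum\psi^a(-\psi')^{a'}$. The numerical factor is
$$
\frac r2\Bigl(\frac\hbar r\Bigr)^{g-1}
=\frac\hbar2\Bigl(\frac\hbar r\Bigr)^{(g-1)-1}
=\frac\hbar2\Bigl(\frac\hbar r\Bigr)^{g_1-1}\Bigl(\frac\hbar r\Bigr)^{g_2-1}.
$$
Hence the nonseparating nodes give the second derivatives in~\eqref{Eq:F}. For
separating nodes, the sum over the partitions $I\sqcup J$ of given sizes turns
$1/n!$ into $1/(|I|!\,|J|!)$, and we get the products of first derivatives.
\end{proof}

\end{document}
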